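\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\La}{\Lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}

\begin{document}

\title{Permanence of arbitrarily many predators on a single prey}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ predators with saturating functional responses that compete only through one logistic prey, whose environment is driven by regime switching and white noise. A predator dies out if some competitor has both a smaller half-saturation constant and a smaller relative death rate. We prove that, when the half-saturation constants are small and well separated, this is the only obstruction to coexistence: all the other predators are permanent, however many there are. In a constant environment the same holds for almost every initial state, so the classical Hsu--Hubbell--Waltman model supports any number of predators. We also show that, under white noise, Holling type II predators with arbitrary distinct half-saturation constants coexist for an open set of birth and death rates. The same is true under pure switching if these constants are small. The proofs rest on estimates that hold for all invariant measures on the boundary, and on total positivity.
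\end{abstract}

\section{Introduction}

Species that depend on the same resource compete even if they never meet. The competitive exclusion principle states that one resource can sustain only one of them. Let $X_t$ be the density of a prey and $Y_1(t),\dots,Y_n(t)$ the densities of $n$ predators feeding on it. The standard deterministic model is
\begin{equation}\label{det}
\begin{cases}
\dot X=X(a-bX)-\sum_{j=1}^n g(X/k_j)\,Y_j,\\[1mm]
\dot Y_j=Y_j\big(m_j\,g(X/k_j)-d_j\big),\qquad j=1,\dots,n.
\end{cases}
\end{equation}
Here $g$ is the functional response, and $m_j$, $d_j$, $k_j$ are the maximal birth rate, the death rate and the half-saturation constant of predator $j$. Yield constants are absorbed in the units of $Y_j$. For linear $g$, the argument of Volterra \cite{Vo} generically leaves at most one predator. Natural communities are far richer than this, a discrepancy known as the paradox of the plankton \cite{Hu}.

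A saturating response can make the prey oscillate, and Koch \cite{Ko} observed numerically that two predators may then coexist. McGehee and Armstrong \cite{MA} proved that this can happen in a two-predator system. As reported in \cite{AM}, Zicarelli extended their result to any number of predators, with growth functions constructed for the purpose. For the Holling type II response $g(s)=s/(1+s)$, system \eqref{det} is the model of Hsu, Hubbell and Waltman \cite{HHW}. Periodic coexistence of two predators in it was obtained by bifurcation methods in \cite{Sm} and by singular perturbation in \cite{MR,LXY}. We know of no proof that \eqref{det}, with any of the usual responses, supports an arbitrary number of predators.

The explanation proposed by Hutchinson \cite{Hu} was that the environment never stays constant. Following Bao and Shao \cite{BS}, we describe abrupt changes by a Markov chain $(\La_t)$ on $\cS=\{1,\dots,N\}$ and continual fluctuations by white noise. This gives
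\begin{equation}\label{model}
\begin{cases}
\dd X_t=\Big(X_t\big(a(\La_t)-b(\La_t)X_t\big)-\sum_{j=1}^n g(X_t/k_j)Y_j(t)\Big)\dd t+\alpha(\La_t)X_t\,\dd B_0(t),\\[1mm]
\dd Y_j(t)=Y_j(t)\big(m_j\,g(X_t/k_j)-d_j\big)\dd t+\beta_jY_j(t)\,\dd B_j(t),\qquad j=1,\dots,n,
\end{cases}
\end{equation}
where $B_0,\dots,B_n$ are independent Brownian motions, independent of $(\La_t)$. The predators have no self-limitation, they do not interfere with each other, and their parameters do not depend on the regime. Thus the prey is the only factor that regulates them.

The case of one predator is well understood. The threshold between permanence and extinction for the Beddington--DeAngelis response was found by Du, Nguyen and Yin \cite{DNY}, and with switching by Bao and Shao \cite{BS}; see \cite{BCS,SVR} for other responses. For several species there is a general criterion, which asks that missing species can invade each invariant measure on the boundary \cite{SBA,HN18,Be,HSa}. It has led to a classification of nondegenerate three-species systems \cite{HNS} and of Lotka--Volterra systems with Volterra--Lyapunov stable interactions \cite{Ra}. For a large nonlinear community it is hard to apply, because the boundary measures are unknown. Concerning competitive exclusion, Hening and Nguyen \cite{HN20} showed that the principle survives white noise when growth rates are linear in the resources. They also gave examples, one of them based on \cite{BL}, in which two species coexist on one resource.

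A simple case shows what is at stake. Take three predators with $k_1>k_2>k_3$ and $d_1/m_1<d_2/m_2<d_3/m_3$. The first has the advantage when the prey is abundant, and the third when it is scarce. Can the second survive between them? If so, is there any limit to the number of such intermediate predators? We show that there is none, and we determine exactly which predators survive when the $k_j$ are small and well separated.

Throughout, $(\La_t)$ has an irreducible generator $Q=(q_{ii'})$ and stationary distribution $(\mu_i)$; the case $N=1$ is allowed. We assume $b(i),m_j,d_j>0$, $\alpha(i),\beta_j\ge0$ and
\[
r:=\sum_{i\in\cS}\mu_i\,r(i)>0,\qquad\text{where } r(i):=a(i)-\tfrac12\alpha^2(i).
\]
If $r<0$, every species dies out, as in \cite[Theorem 1.1(i)]{BS}. The response $g$ is smooth on $[0,\infty)$, and
\begin{equation}\label{G}
g(0)=0,\quad g'>0,\quad g(\infty)=1,\quad \hat g'<0\ \text{ on }(0,\infty),\qquad\text{where }\hat g(s):=g(s)/s .
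\end{equation}
This includes the Holling type II response and the Ivlev response $1-e^{-s}$. We label the predators so that $k_1>\dots>k_n>0$, and define their \emph{relative death rates}
\[
\delta_j:=\frac{d_j+\beta_j^2/2}{m_j}.
\]
We assume $\delta_j<1$, since otherwise predator $j$ cannot grow even with unlimited prey. Set
\[
J:=\{l:\ \delta_l<\delta_j\ \text{ for all } j>l\}.
\]
When the $\delta_j$ are distinct, $J$ consists of the predators that no competitor beats in both $k$ and $\delta$.

We call a set $I$ of predators \emph{permanent} if two properties hold. First, \eqref{model} has a stationary distribution under which $X$ and all $Y_j$, $j\in I$, are positive. Second, for every $\veps>0$ there is $\eta>0$ such that, from every positive initial state,
\begin{equation}\label{perm}
\limsup_{t\to\infty}\frac1t\int_0^t\mathbf 1\Big\{X_s\wedge\min_{j\in I}Y_j(s)\le\eta\Big\}\,\dd s\le\veps\qquad\text{a.s.}
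\end{equation}
Our main result is the following.

\begin{thm}\label{main}
Fix $n$, $g$ and the parameters of the prey. Let $\Theta$ be a compact set of parameters $(m_j,d_j,\beta_j)_{j\le n}$ on which $\delta_1,\dots,\delta_n$ are distinct and less than $1$. There is a nondecreasing function $\kappa:(0,1]\to(0,1)$ such that the following holds for all parameters in $\Theta$.
\begin{itemize}
\item[$(i)$] For any $k_1>\dots>k_n$ and any $l\notin J$, we have $\limsup_{t\to\infty}t^{-1}\ln Y_l(t)<0$ a.s.
\item[$(ii)$] Suppose that $\alpha\not\equiv0$ or that $a$ is not constant on $\cS$. If
\begin{equation}\label{sep}
k_1\le\kappa(1)\quad\text{and}\quad k_j\le\kappa(k_{j-1}),\qquad j=2,\dots,n,
\end{equation}
then $J$ is permanent.
\item[$(iii)$] Suppose that $N=1$ and $\alpha=\beta_1=\dots=\beta_n=0$, so that \eqref{model} is \eqref{det}. If \eqref{sep} holds, there is $\eta>0$ such that, for Lebesgue almost every positive initial state,
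\[
\liminf_{t\to\infty}X_t\ge\eta\qquad\text{and}\qquad\liminf_{t\to\infty}Y_j(t)\ge\eta\quad\text{for all }j\in J.
\]
\end{itemize}
\end{thm}

In particular, any $n$ predators with $\delta_1<\dots<\delta_n<1$ coexist on one prey for suitable half-saturation constants. By $(i)$, this ordering cannot be relaxed. The rates $m_j,d_j$ are otherwise arbitrary, and no separation of time scales between prey and predators is assumed.

The mechanism is as follows. A predator with small $k_j$ causes deep crashes of the prey, so $g(X_t/k_j)$ is nearly always close to $0$ or $1$. Its survival then fixes the fraction of time during which $X_t\gg k_j$ at about $\delta_j$. Suppose that predator $l$ is absent and that $j$ is the next one present. We prove that the prey spends almost no time between the scales $k_j$ and $k_l$. Predator $l$ is therefore fully fed for a fraction of time close to $\delta_j$, and it invades if $\delta_l<\delta_j$.

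In Theorem \ref{main} the death rates are prescribed and the half-saturation constants are chosen. Our second result goes in the opposite direction, and here it is the environment that creates the coexistence. Consider the prey without predators,
\begin{equation}\label{phi}
\dd\varphi_t=\varphi_t\big(a(\La_t)-b(\La_t)\varphi_t\big)\dd t+\alpha(\La_t)\varphi_t\,\dd B_0(t).
\end{equation}
Let $\pi^\varphi$ be the stationary distribution of $(\varphi_t,\La_t)$ on $(0,\infty)\times\cS$, and put $\delta_j^0:=\int g(x/k_j)\,\dd\pi^\varphi$.

\begin{thm}\label{second}
Let $g(s)=s/(1+s)$, and let $k_1>\dots>k_n>0$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $N=1$ and $\alpha>0$;
\item[$(b)$] $\alpha\equiv0$, $a>0$ on $\cS$, the carrying capacity $a/b$ is not constant, and $k_1\le k^*$, where $k^*>0$ depends only on $n$ and on \eqref{phi}.
\end{itemize}
Then there are $w^*\in(0,\infty)^n$ and $\veps_0>0$ such that $\{1,\dots,n\}$ is permanent whenever
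\[
m_j<\veps_0,\qquad\beta_j^2<\veps_0m_j,\qquad\delta_j=\delta_j^0-\veps w_j\qquad(j=1,\dots,n)
\]
for some $0<\veps<\veps_0$ and $|w-w^*|<\veps_0$.
\end{thm}

Thus switching between two carrying capacities, however close, is enough for any number of predators. The idea behind this goes back to Levins \cite{Le}, who suggested that the variance and higher moments of a fluctuating resource act as further resources; see also Chesson \cite{Ch}. Theorem \ref{second} turns this idea into global permanence for every $n$. Its proof shows that the effective competition matrix of the predators is totally positive.

Both theorems have limitations. The function $\kappa$ comes from a compactness argument and is not explicit, and under \eqref{sep} the prey reaches extremely low densities. Theorem \ref{second} needs no separation of the $k_j$, but the set of rates it provides may be small. We do not classify \eqref{model} for all parameter values.

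\section{Proof of the main results}

Write $g_j(x)=g(x/k_j)$ and
\[
P=\sum_{j=1}^n\frac{y_j}{k_j}\,\hat g(x/k_j),\qquad f_0=r(i)-b(i)x-P,\qquad f_j=m_j\big(g_j(x)-\delta_j\big).
\]
So $P$ is the predation rate per unit of prey, and
\begin{equation}\label{log}
\dd\ln X_t=f_0\,\dd t+\alpha(\La_t)\,\dd B_0(t),\qquad\dd\ln Y_j(t)=f_j\,\dd t+\beta_j\,\dd B_j(t).
\end{equation}
We consider \eqref{model} on the closed orthant, each face of which is invariant, and denote its generator by $\mathscr A$. Invariant and ergodic measures are always probability measures, and $\nu(f)=\int f\,\dd\nu$. Unless stated otherwise, the positive constants $C,c$ depend on $n$, $g$, $\Theta$ and the prey, but not on $k_1,\dots,k_n$. The distinctness of the $\delta_j$ is used only in Proposition \ref{invade} and in the proof of Theorem \ref{main}.

We use Echeverr\'ia's theorem \cite[Ch.~4, Theorem 9.17]{EK} in the following form. For a nonexplosive switching diffusion with locally Lipschitz coefficients, a probability measure that annihilates the generator on all compactly supported $C^2$ functions is invariant.

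We begin with moment estimates. Let $W=1+x+\sum_jy_j/m_j$.

\begin{lem}\label{moment}
The system \eqref{model} is nonexplosive. There is $p>1$ such that $\nu(W^p)\le C$ for every invariant measure $\nu$. From every initial state, almost surely
\[
\limsup_{t\to\infty}\frac1t\int_0^tW_s^p\,\dd s\le C\qquad\text{and}\qquad\limsup_{t\to\infty}\frac{\ln W_t}t\le0 .
\]
\end{lem}

\begin{proof}
The predation terms cancel in $\dd W_t$. Hence
\[
\mathscr AW=a(i)x-b(i)x^2-\sum_jd_jy_j/m_j\le C-cW,\qquad\dd\langle W\rangle_t\le CW_t^2\,\dd t .
\]
It follows that there is $p\in(1,2)$ with $\mathscr AW^q\le C-cW^q$ for $1\le q\le p^2$. This gives nonexplosion, the bound for invariant measures, and $\sup_t\E W_t^{p^2}<\infty$.

The drift of $\dd W/W$ is bounded above and its diffusion coefficient is bounded. Therefore $\sup_l\E\sup_{l\le t\le l+1}W_t^{p^2}<\infty$, and the last assertion follows from the Borel--Cantelli lemma. By the Burkholder--Davis--Gundy inequality, the martingale part $M$ of $W^p$ satisfies $\sup_l\E|M_{l+1}-M_l|^p<\infty$. So $M_l/l\to0$ a.s., by the strong law for martingales. Integrating the inequality for $q=p$ now gives the bound on the time averages.
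\end{proof}

Under an ergodic measure, each species is either a.s.\ positive or a.s.\ zero, and we call it \emph{present} or \emph{absent} accordingly. Without prey all predators tend to zero. So there is only one ergodic measure without prey, namely the \emph{trivial} one, carried by $x=0$, $y=0$. The last estimate of the next lemma is the starting point for Theorem \ref{main}.

\begin{lem}\label{balance}
Let $\nu$ be a nontrivial ergodic measure. Then $\nu(f_0)=0$ and $\nu(P)\le r$. If predator $j$ is present, then
\[
\nu(g_j)=\delta_j,\qquad\nu(y_jg_j)=\frac{d_j}{m_j}\,\nu(y_j),\qquad\nu(y_j)\le Ck_j .
\]
\end{lem}

\begin{proof}
Start the process from $\nu$. By \eqref{log} and the ergodic theorem, $t^{-1}\ln X_t\to\nu(f_0)$ a.s. By stationarity this limit is zero, and so $\nu(P)\le r$. In the same way $\nu(f_j)=0$. Since $\sup_{t\le1}Y_j(t)$ is integrable, we may take expectations in the equation for $Y_j$, which gives the second identity.

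Let $\bar\delta<1$ be the maximum of all $\delta_j$ over $\Theta$, and define $s_0$ by $g(s_0)=(1+\bar\delta)/2$. We have $d_j/m_j\le\bar\delta$, and $g_j\ge g(s_0)$ on $\{x>s_0k_j\}$. The second identity thus yields
\[
\frac{1-\bar\delta}2\,\nu(y_j)\le\nu\big(y_j\mathbf 1_{\{x\le s_0k_j\}}\big).
\]
On $\{x\le s_0k_j\}$ we have $y_j\le k_jP/\hat g(s_0)$, because $\hat g$ is decreasing. The right-hand side is therefore at most $k_jr/\hat g(s_0)$.
\end{proof}

The following is a version of the invasion criterion of \cite{SBA,Be}. We include its short proof.

\begin{prop}[Invasion criterion]\label{criterion}
Let $I$ be a set of predators. Suppose that for every nontrivial ergodic measure $\nu$ from which some member of $I$ is absent, the smallest such index $l\in I$ satisfies $\nu(f_l)>0$. Then $I$ is permanent.
\end{prop}

\begin{proof}
Let $\mathcal M$ be the set of invariant measures with $\nu(f_j)\le0$ for $j=0,\dots,n$. The functions $f_j$ are continuous and grow at most linearly, so $\mathcal M$ is weakly compact by Lemma \ref{moment}.

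Fix a positive initial state. By Lemma \ref{moment}, the empirical measures of the process are a.s.\ tight, and the $f_j$ are uniformly integrable with respect to them. Their limit points are invariant, by the strong law for martingales and Echeverr\'ia's theorem. By \eqref{log} and the last assertion of Lemma \ref{moment}, they belong to $\mathcal M$.

Decompose $\nu\in\mathcal M$ into ergodic components. The mean of $f_0$ is $r>0$ on the trivial measure and zero on all others, so the trivial measure has weight zero. Let $l\in I$, and suppose that all smaller members of $I$ are present in almost every component. The mean of $f_l$ is then zero on the components where $l$ is present and positive on almost all the others. As $\nu(f_l)\le0$, predator $l$ is present in almost every component. By induction, $x$ and all $y_j$, $j\in I$, are positive $\nu$-a.s. This provides the required stationary distribution.

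The sets $G_\eta=\{x\wedge\min_Iy_j\le\eta\}$ are closed. So the functions $\nu\mapsto\nu(G_\eta)$ are upper semicontinuous on $\mathcal M$, and they decrease to zero as $\eta\downarrow0$. By Dini's theorem the convergence is uniform, and \eqref{perm} follows.
\end{proof}

We next examine the system at the scale of one predator. In the variables $s=X/k_j$ and $\xi=Y_j/k_j$, the self-limitation of the prey disappears as $k_j\to0$. What remains is
\begin{equation}\label{limit}
\dd s=\big(a(\La_t)s-g(s)\xi\big)\dd t+\alpha(\La_t)s\,\dd B_0,\qquad\dd\xi=\xi\big(mg(s)-d\big)\dd t+\beta\xi\,\dd B_1,
\end{equation}
on $E=(0,\infty)\times[0,\infty)\times\cS$, with $\delta=(d+\beta^2/2)/m\in(0,1)$. Its solutions stay in $E$ for all time. The next lemma is a stochastic form of Bendixson's criterion.

\begin{lem}\label{undamped}
If $\alpha\not\equiv0$ or $a$ is not constant, then \eqref{limit} has no invariant measure on $E$. If $N=1$ and $\alpha=\beta=0$, its only invariant measure is the point mass at its equilibrium.
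\end{lem}

\begin{proof}
On $\{\xi=0\}$ we have $t^{-1}\ln s_t\to r>0$, so no invariant measure charges this set. On $\{\xi>0\}$ we use the coordinates $(u,v)=(\ln s,\ln\xi)\in\R^2$. The noise is then additive, and the drift in regime $i$ is
\[
F_i=\big(r(i)-e^v\hat g(e^u),\ m(g(e^u)-\delta)\big),\qquad\operatorname{div}F_i=-e^{u+v}\hat g'(e^u)>0 .
\]
In the deterministic case, an invariant measure is carried by recurrent points. In the plane these are equilibria or periodic points, and Bendixson's criterion excludes the latter. There is exactly one equilibrium, which proves the second assertion.

Now let $\pi$ be an invariant measure in the random case, and let $(P_t)$ be the semigroup.

(1) \emph{The absolutely continuous part of $\pi$ is nonzero.} The bracket $[\partial_u,F_i]$ has a nonzero $v$-component, and $[\partial_v,F_i]$ has a nonzero $u$-component. Hence, if $\alpha(i)>0$ or $\beta>0$, the diffusion in regime $i$ has transition densities, by H\"ormander's theorem \cite{Ho}. The chain stays in $i$ with positive probability, so the claim follows from $\pi=\pi P_1$.

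It remains to treat $\alpha\equiv0$ and $\beta=0$. Here we use the randomness of the switching times, as in \cite{BH}. Let $\ell$ be the line $\{g(e^u)=\delta\}$. If $\pi$ were carried by $\ell\times\cS$, then $u_t$ would be constant and $a(\La_t)=e^{v_t}\hat g(e^{u_t})$ would be continuous in $t$. This is impossible, since $a$ is not constant. So $\pi(\ell^c\times\{i\})>0$ for some $i$. As $\ell^c$ is open and $Q$ is irreducible, this holds for every $i$.

Choose $i,i'$ with $q_{ii'}>0$ and $a(i)\ne a(i')$. The fields $F_i$ and $F_{i'}$ are linearly independent off $\ell$. Start from a point of $\ell^c$, follow $F_i$ for a time $t_1$, and then follow $F_{i'}$ for a time $t_2$. The end point is a local diffeomorphism in $(t_1,t_2)$ near $(0,0)$. Hence the paths with exactly this one jump contribute an absolutely continuous part to $\pi=\int_0^\infty e^{-t}\pi P_t\,\dd t$.

(2) \emph{This is impossible.} Given the noise and the chain, the time-one map of the system is injective, with Jacobian greater than $1$. Let $\mathfrak m$ be the product of Lebesgue measure and $\mu$. Averaging over the noise and the stationary chain, we get
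\begin{equation}\label{strict}
\mathfrak mP_1\le\mathfrak m,\qquad\mathfrak mP_1(G)<\mathfrak m(G)\quad\text{whenever }0<\mathfrak m(G)<\infty .
\end{equation}
Let $\omega\,\mathfrak m$ be the absolutely continuous part of $\pi$. Its image under $P_1$ is absolutely continuous and bounded by $\pi$, so it is bounded by $\omega\,\mathfrak m$. Choose $\gamma>0$ such that $G=\{\omega\ge\gamma\}$ has positive $\mathfrak m$-measure; this measure is finite. The finite measure $\sigma=(\omega\wedge\gamma)\,\mathfrak m$ satisfies $\sigma P_1\le\sigma$. The two sides have the same mass, so $\sigma P_1=\sigma$. But then
\[
\gamma\,\mathfrak m(G)=\sigma(G)=\sigma P_1(G)\le\gamma\,\mathfrak mP_1(G),
\]
which contradicts \eqref{strict}.
\end{proof}

We fix $c_0>0$ such that $m_ig(c_0)\le d_i/2$ for all $i$ and all parameters in $\Theta$. Then
\begin{equation}\label{starve}
m_ig_i(x)-d_i\le-d_i/2\qquad\text{whenever }k_i\ge h\text{ and }x\le c_0h .
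\end{equation}

In a constant environment we must show that typical solutions avoid the equilibria left by Lemma \ref{undamped}. So let $N=1$ and $\alpha=\beta_j=0$ for the moment. In the coordinates $(u,v)$, the linearization of \eqref{limit} at its equilibrium has positive trace and positive determinant. Hence, for the parameters of predator $j$, there is an open ellipse $D_j$ centred at the equilibrium on whose boundary the field points strictly outward. By compactness of $\Theta$, the ellipses can be chosen uniformly bounded, with inner radius and outward speed bounded below. Put
\[
O_j=\Big\{\Big(\ln\frac x{k_j},\ln\frac{y_j}{k_j}\Big)\in D_j,\quad\sum_{i<j}\frac{y_i}{k_i}<\rho,\quad\sum_{i>j}\frac{y_i}{k_j}<\rho\Big\}.
\]
On $\overline O_j$, the velocity of $(\ln(X/k_j),\ln(Y_j/k_j))$ under \eqref{det} differs from that of \eqref{limit} by at most $C(\rho+k_j)$. We fix $\rho>0$ so small that this velocity still points strictly outward on $\partial D_j$ when $k_j$ is small.

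Since $\dot W\le C-cW$, some compact set $\mathcal B=\{W\le C\}$ is forward invariant and absorbs all solutions. Let $\mathcal K$ be the set of points of $\mathcal B$ whose forward orbit never meets $\bigcup_jO_j$. It is compact and forward invariant.

\begin{lem}\label{trap}
For a suitable nondecreasing $\kappa$, and for every smaller one, condition \eqref{sep} implies that almost every positive solution of \eqref{det} eventually lies in $\mathcal K$.
\end{lem}

\begin{proof}
Fix $j$, and suppose that $k_i\ge h$ for $i<j$. If $k_{j+1}/k_j$ is small, every positive $Y_i$ with $i>j$ is strictly increasing on $\overline O_j$.

Consider a positive solution that starts in $\mathcal B$ and enters $O_j$ at time $t_0$. By this we mean that it is outside $O_j$ at $t_0$ and inside just afterwards. It cannot enter through $\partial D_j$, nor through the face $\sum_{i>j}y_i=\rho k_j$. Therefore $j>1$ and $\sum_{i<j}Y_i(t_0)/k_i=\rho$.

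The sum $\Sigma=X+\sum_{i\ge j}Y_i$ satisfies $\Sigma(t_0)\le Ck_j$, and $|\dot\Sigma|\le C_h\Sigma$ in $\mathcal B$, where $C_h$ depends on $h$. Let $T>0$ and suppose that $t_0\ge T$. If $Ck_je^{C_hT}\le c_0h$, then $X\le c_0h$ on $[t_0-T,t_0]$. By \eqref{starve},
\[
\sum_{i<j}Y_i(t_0-T)/k_i\ge\rho e^{cT}.
\]
The left-hand side is at most $C/h$, so this is impossible for a large $T=T(h)$. Thus, if $k_j$ is small enough in terms of $h$, no entry occurs after time $T$. The solution then either stays in $O_j$ on $[T,\infty)$ or eventually leaves it for good.

It remains to show that the first alternative occurs on a null set. In logarithmic coordinates the divergence of \eqref{det} is
\[
-bx-\sum_i\frac{y_i\,x}{k_i^2}\,\hat g'(x/k_i).
\]
On $O_j$ this is at least $c-Ck_j$, which is positive for small $k_j$. Take a set of points of $\mathcal B$, bounded in logarithmic coordinates, whose forward orbits stay in $O_j$. If its volume were positive, the volume of its image at time $t$ would grow exponentially. But the logarithmic speed is bounded on $\mathcal B$, so this image lies in a ball of radius $O(t)$. Hence the set is null, and so are its preimages under the flow at integer times.
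\end{proof}

We return to the general model. The next lemma is the central step.

\begin{lem}[Key lemma]\label{key}
Fix $h\in(0,1]$. Consider a sequence of systems with parameters in $\Theta$, and for each of them a nontrivial ergodic measure $\nu$. Suppose that the predators present form two fixed groups $\cU$ and $\cL$, such that $k_i\ge h$ for $i\in\cU$ and $k_i\to0$ for $i\in\cL$. If $\cL\neq\emptyset$, put $j=\min\cL$ and $k=k_j$, and suppose that $k_i/k\to0$ for the other $i\in\cL$.

Assume that the environment is as in Theorem \ref{main}$(ii)$, or that it is as in Theorem \ref{main}$(iii)$ and $\nu(\bigcup_iO_i)=0$. Then, for every sequence $\eta\to0$ and every $M\ge1$,
\[
\nu(k/M\le x\le\eta)\to0\quad\text{if }\cL\ne\emptyset,\qquad\qquad\nu(x\le\eta)\to0\quad\text{if }\cL=\emptyset .
\]
\end{lem}

\begin{proof}
Write $P=P_\cU+P_\cL$ according to the two groups, and let $y_\cL=\sum_{i\in\cL}y_i$. By Lemma \ref{balance} and \eqref{G},
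\begin{equation}\label{Pbounds}
\nu(P)\le r,\qquad\nu(y_\cL)\le Ck,\qquad P_\cL\le\frac{y_\cL}x,\qquad P_\cU\le\frac Ch\sum_{i\in\cU}y_i .
\end{equation}

(1) \emph{The predators in $\cU$ are negligible at low prey density.} We claim that, for every sequence $\eta\to0$,
\begin{equation}\label{step1}
\nu\big(y_i\mathbf 1_{\{x\le\eta\}}\big)\to0,\qquad i\in\cU .
\end{equation}
Run the stationary process on $[0,T]$, and let $G$ be the event that $X\le c_0h$ on the whole interval. By \eqref{starve} and Lemma \ref{moment}, $\E[Y_i(T);G]\le Ce^{-cT}$.

To treat $G^c$, put
\[
\Gamma_t=\int_0^t\big(r(\La_s)-b(\La_s)X_s-P_\cU\big)\dd s+\int_0^t\alpha(\La_s)\,\dd B_0(s).
\]
The variable $\Gamma^*=\sup_{t\le T}|\Gamma_t|$ is tight along the sequence. Variation of constants gives, for $t\le T$,
\[
X_T=e^{\Gamma_T-\Gamma_t}X_t-\int_t^Te^{\Gamma_T-\Gamma_s}\sum_{i\in\cL}g_i(X_s)Y_i(s)\,\dd s .
\]
So on $G^c$ we have
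\[
X_T\ge e^{-2\Gamma^*}c_0h-e^{2\Gamma^*}\int_0^TY_\cL(s)\,\dd s .
\]
The last integral tends to zero in mean by \eqref{Pbounds}. Hence $\p(G^c,\,X_T\le\eta)\to0$. H\"older's inequality and Lemma \ref{moment} then give $\E[Y_i(T);G^c,\,X_T\le\eta]\to0$. Letting $T\to\infty$ proves \eqref{step1}.

(2) \emph{The prey spends little time between $Mk$ and $\eta$.} Suppose first that $\cL\ne\emptyset$. For $\theta\in(0,1/2)$ define, as a function of $u=\ln x$,
\[
\chi(u)=\Big(\frac x{x+Mk}\Big)^\theta\Big(\frac\eta{x+\eta}\Big)^\theta .
\]
It is integrable in $u$, and $|\chi'|,|\chi''|\le\theta\chi$. Let $\zeta$ solve $(Q\zeta)(i)=r-r(i)$, and put
\[
F(u,i)=\int_{-\infty}^u\chi(u')\,\dd u'+\zeta(i)\chi(u).
\]
Then
\[
\mathscr AF=r\chi-\big(b(i)x+P\big)\big(\chi+\zeta(i)\chi'\big)+r(i)\zeta(i)\chi'+\tfrac12\alpha^2(i)\big(\chi'+\zeta(i)\chi''\big).
\]
We fix $\theta$, depending only on the prey, so small that $\mathscr AF\ge\frac r2\chi-2(b(i)x+P)\chi$. The function $F$ and its derivatives are bounded, so $\nu(\mathscr AF)=0$. Therefore
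\begin{equation}\label{chi}
\nu(\chi)\le C\big(\nu(x\chi)+\nu(P_\cU\chi)+\nu(P_\cL\chi)\big).
\end{equation}

The first term on the right is at most $\eta^\theta\nu(x^{1-\theta})$, which tends to zero. For the second, note that $\chi\le\eta^{\theta/2}$ on $\{x>\sqrt\eta\}$. So it tends to zero by \eqref{Pbounds} and by \eqref{step1} applied to $\sqrt\eta$. For the third, we have $\chi\le M^{-\theta/2}$ on $\{x\le\sqrt M\,k\}$, and $P_\cL\le y_\cL/(\sqrt M\,k)$ on the complement. Thus \eqref{Pbounds} gives $\nu(P_\cL\chi)\le CM^{-\theta/2}$. Since $\chi\ge1/2$ on $\{Mk\le x\le\eta\}$, we conclude that
\begin{equation}\label{step2}
\limsup\nu(Mk\le x\le\eta)\le CM^{-\theta/2}.
\end{equation}

If $\cL=\emptyset$, then \eqref{chi} holds with any positive number in place of $k$, and without its last term. We let this number decrease to zero for each fixed system, and then estimate the two remaining terms as before. This gives $\nu(x\le\eta)\to0$, as required.

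(3) \emph{The prey spends little time at the scale $k$.} Let $\cL\neq\emptyset$. We show that
\begin{equation}\label{step3}
\nu(k/M\le x\le Mk)\to0\qquad\text{for every }M\ge1 .
\end{equation}
Pass to a subsequence along which $(m_j,d_j,\beta_j)$ converges and the law of $(s,\xi,i)=(x/k,y_j/k,i)$ under $\nu$ converges vaguely on $E$ to a finite measure $\pi$. Since $\nu(\xi)\le C$, it suffices to prove that $\pi=0$.

Let $f(s,\xi,i)$ be $C^2$ with compact support in $E$. Then $\mathscr Af$ equals the generator of \eqref{limit} applied to $f$, up to an error bounded by
\[
C_f\Big(k+P_\cU\mathbf 1_{\{x\le C_fk\}}+\sum_{i\in\cL\setminus\{j\}}\frac{y_i}k\Big).
\]
The $\nu$-mean of this bound tends to zero, by \eqref{step1} and because $\nu(y_i)\le Ck_i=o(k)$ for $i\in\cL\setminus\{j\}$. Since $\nu(\mathscr Af)=0$, Echeverr\'ia's theorem shows that $\pi$ is a multiple of an invariant measure of \eqref{limit}, with the limiting parameters.

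In the random case, Lemma \ref{undamped} gives $\pi=0$. In the constant case, $\pi$ is carried by the equilibrium. But $\nu(O_j)=0$, so
\[
\nu\big((\ln s,\ln\xi)\in D_j\big)\le\nu\Big(x\le Ck,\ \sum_{i\in\cU}\frac{y_i}{k_i}\ge\rho\Big)+\nu\Big(\sum_{i\in\cL\setminus\{j\}}\frac{y_i}k\ge\rho\Big)\to0 .
\]
The ellipses $D_j$ eventually contain a fixed neighbourhood of the limiting equilibrium, so again $\pi=0$. This proves \eqref{step3}.

Finally, apply \eqref{step2} and \eqref{step3} with $M'\ge M$ in place of $M$, and let $M'\to\infty$.
\end{proof}

\begin{prop}\label{invade}
In the environments of Theorem \ref{main}$(ii)$ and $(iii)$, the function $\kappa$ can be chosen so that \eqref{sep} implies the following. If $\nu$ is a nontrivial ergodic measure and $l\in J$ is absent, then $\nu(f_l)>0$. In case $(iii)$ this is asserted for measures with $\nu(\bigcup_iO_i)=0$.
\end{prop}

\begin{proof}
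We claim that for every $h\in(0,1]$ there is $\kappa_1(h)\in(0,1)$ such that the conclusion holds for the index $l$ whenever
\[
k_i\ge h\ \ (i<l),\qquad k_l\le\kappa_1(h),\qquad k_{i+1}\le\kappa_1(h)\,k_i\ \ (i\ge l).
\]
If not, there is a sequence of systems and measures with $k_l\to0$, $k_{i+1}/k_i\to0$ for $i\ge l$, and $\nu(g_l)\le\delta_l$. Along a subsequence, $l$ and the set of predators present are fixed. Let $\cU$ and $\cL$ consist of the predators present with index smaller and larger than $l$, respectively. We apply Lemma \ref{key} with $\eta=\sqrt{k_l}$. Since $g(\eta/k_l)\to1$,
\[
\nu(g_l)\ge\nu(x>\eta)-o(1).
\]
If $\cL=\emptyset$, the right-hand side tends to $1$, which is a contradiction. Otherwise let $j=\min\cL$. For every $M\ge1$, Lemmas \ref{key} and \ref{balance} give
\[
\nu(x>\eta)\ge\nu(x\ge k_j/M)-o(1)\ge\nu(g_j)-g(1/M)-o(1)=\delta_j-g(1/M)-o(1).
\]
As $l\in J$ and $\Theta$ is compact, $\delta_j-\delta_l\ge c$. For large $M$ we again obtain a contradiction, and the claim is proved.

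A value of $\kappa_1$ that works for $h$ also works for all larger $h$, so we may take $\kappa_1$ nondecreasing. Put $\kappa(h)=h\kappa_1(h)$. Then \eqref{sep} implies the conditions of the claim with $h=k_{l-1}$, where $k_0=1$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
$(i)$ Since $l\notin J$, there is $j>l$ with $\delta_j<\delta_l$. As $g_l\le g_j$, equation \eqref{log} gives
\[
\frac{\ln Y_l(t)}{m_l}\le\frac{\ln Y_j(t)}{m_j}-(\delta_l-\delta_j)t+o(t)\qquad\text{a.s.}
\]
The assertion now follows from Lemma \ref{moment}.

$(ii)$ This follows from Propositions \ref{invade} and \ref{criterion}.

$(iii)$ Choose $\kappa$ so that both Lemma \ref{trap} and Proposition \ref{invade} apply. We use an average Lyapunov function on $\mathcal K$, as in \cite{Hof,Sch}. Choose $q>0$ with $qr>\sum_lm_l\delta_l$, and put
\[
V=x^q\prod_{l\in J}y_l,\qquad\psi=qf_0+\sum_{l\in J}f_l ,
\]
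so that $\dot V=\psi V$. The mean of $\psi$ is positive under every ergodic measure carried by $\mathcal K\cap\{V=0\}$. For the trivial measure this follows from the choice of $q$, and for the others from Lemma \ref{balance} and Proposition \ref{invade}.

Hence there is $T$ such that $\int_0^T\psi\,\dd t\ge1$ along all orbits that start in $\mathcal K\cap\{V=0\}$. Otherwise a limit of empirical measures would be an invariant measure on this set with nonpositive mean of $\psi$. By compactness, the integral is at least $1/2$ for orbits that start in $\mathcal K\cap\{V\le\eta_1\}$, for some $\eta_1>0$. Consequently every positive solution in $\mathcal K$ satisfies
\[
\liminf_{t\to\infty}V\ge\eta_1\exp\big(-2T\max_{\mathcal K}|\psi|\big).
\]
All coordinates are bounded on $\mathcal K$, so Lemma \ref{trap} completes the proof.\hfill$\square$

\medskip

We turn to Theorem \ref{second}. From now on $g_j(x)=x/(k_j+x)$, so that $P=\sum_jy_j/(k_j+x)$, and the $k_j$ are fixed. With $Z_t=\int_0^tr(\La_s)\,\dd s+\int_0^t\alpha(\La_s)\,\dd B_0(s)$, the solution of \eqref{phi} satisfies
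\begin{equation}\label{explicit}
\varphi_t=\frac{e^{Z_t}}{\varphi_0^{-1}+\int_0^tb(\La_s)e^{Z_s}\,\dd s},\qquad\frac{\partial\ln\varphi_t}{\partial\ln\varphi_0}=H_t:=\exp\Big(-\int_0^tb(\La_s)\varphi_s\,\dd s\Big).
\end{equation}
Since $Z_t/t\to r>0$, the term $\varphi_0^{-1}$ is eventually negligible. Comparing with the stationary solution, and coupling the chains, we see that $(\varphi_t,\La_t)$ converges in law to $\pi^\varphi$ for every $\varphi_0\in(0,\infty]$. We write $\varphi^\infty$ for the solution with $\varphi_0=\infty$. Define
\[
\Psi_l(x,i)=\E_{x,i}\int_0^\infty\varphi_t\,g_l'(\varphi_t)H_t\,\dd t,\qquad A_{lj}=\int\frac{\Psi_l(x,i)}{k_j+x}\,\dd\pi^\varphi .
\]
Because $b(\La_t)\varphi_tH_t=-\dot H_t$ and $g_l'$ is bounded, $\Psi_l$ is bounded. The part of the integral beyond time $T$ is $O(\E_{x,i}H_T)$, which tends to zero locally uniformly in $x>0$. Hence $\Psi_l$ is also positive and continuous on $(0,\infty)\times\cS$.

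The next lemma shows that slow predators near their thresholds compete as in a Lotka--Volterra system with matrix $A$.

\begin{lem}\label{response}
Consider a sequence of systems with $m_j\to0$, $\beta_j^2/m_j\to0$ and $\delta_j\to\delta_j^0$ for all $j$, and for each of them a nontrivial ergodic measure $\nu$. Then
\[
\delta_l^0-\nu(g_l)=\sum_{j=1}^n\big(A_{lj}+o(1)\big)\,\nu(y_j),\qquad l=1,\dots,n .
\]
\end{lem}

\begin{proof}
Start the process from $\nu$, and let $\varphi_0=X_0$. The equations for $\ln X$ and $\ln\varphi$ have the same additive noise and differ only by the drift $-P$. For $s\le T$, consider the solution of \eqref{phi} started from $X_s$ at time $s$, and differentiate its value at time $T$ with respect to $s$. By \eqref{explicit}, the Markov property and stationarity, this gives
\[
\E g_l(\varphi_T)-\nu(g_l)=\int P\cdot\E_{x,i}\Big[\int_0^T\varphi_t\,g_l'(\varphi_t)H_t\,\dd t\Big]\,\dd\nu .
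\]
Letting $T\to\infty$, we obtain the exact identity
\begin{equation}\label{exact}
\delta_l^0-\nu(g_l)=\nu(P\Psi_l)=\sum_{j\text{ present}}\nu(y_j)\,\nu_j\Big(\frac{\Psi_l}{k_j+x}\Big).
\end{equation}
Here $\nu_j$ is the law of $(x,i)$ under the size-biased measure $y_j\nu/\nu(y_j)$. It remains to show that $\nu_j\to\pi^\varphi$ weakly.

Let $f(x,i)\ge0$ be bounded, continuous and nondecreasing in $x$. We have $X_T\le\varphi_T^\infty$, and $Y_j(T)\le Y_j(0)\exp(m_jT+\beta_jB_j(T)-\beta_j^2T/2)$. By stationarity and independence,
\[
\nu_j(f)=\frac{\E[Y_j(T)f(X_T,\La_T)]}{\nu(y_j)}\le e^{m_jT}\max_{i\in\cS}\E_i f(\varphi_T^\infty,\La_T).
\]
Let first $m_j\to0$ and then $T\to\infty$. This gives $\limsup\nu_j(f)\le\pi^\varphi(f)$. Thus the $\nu_j$ are tight on $[0,\infty)\times\cS$. In each regime, every limit point has the same mass as $\pi^\varphi$ and is stochastically dominated by it. On the other hand, by Lemma \ref{balance},
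\[
\nu_j(g_j)=d_j/m_j\to\delta_j^0=\pi^\varphi(g_j).
\]
Since $g_j$ is strictly increasing, every limit point equals $\pi^\varphi$.
\end{proof}

\begin{lem}\label{TP}
Under $(a)$, and under $(b)$ with $k^*$ small enough, all minors of $A$ are positive.
\end{lem}

\begin{proof}
$(a)$ Let $\omega(u)$ be the stationary density of $u=\ln\varphi$. The generator of $\ln\varphi$ is $\frac12\alpha^2\omega^{-1}\partial_u(\omega\,\partial_u)$. The function $\psi_T(u)=\int_0^T\E_ug_l(\varphi_t)\,\dd t$ therefore satisfies
\[
\tfrac12\alpha^2(\omega\psi_T')'=\omega\,\big(\E_ug_l(\varphi_T)-g_l\big),
\]
and $\psi_T'\uparrow\Psi_l$ by \eqref{explicit}. Integrating over $(u,\infty)$ and letting $T\to\infty$, we find $\frac12\alpha^2\omega\Psi_l=\int_u^\infty(g_l-\delta_l^0)\,\omega$. An integration by parts gives
\[
A_{lj}=\frac2{\alpha^2}\operatorname{Cov}_{\pi^\varphi}(g_l,G_j),\qquad G_j'(x)=\frac1{x(k_j+x)},\qquad g_l'(x)=\frac{k_l}{(k_l+x)^2}.
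\]

Take rows $l_1<\dots<l_q$ and columns $j_1<\dots<j_q$. By the composition formula for determinants (see \cite{Ka}), the corresponding minor of the covariance matrix equals
\[
\int_{x_0<\dots<x_q}\det\big[1,g_{l_1}(x_c),\dots,g_{l_q}(x_c)\big]_c\ \det\big[1,G_{j_1}(x_c),\dots,G_{j_q}(x_c)\big]_c\ \prod_{c=0}^q\pi^\varphi(\dd x_c).
\]
Subtract consecutive rows in each determinant. It becomes the integral of the $q\times q$ determinant of the derivatives at points $t_1,\dots,t_q$, over $x_0<t_1<x_1<\dots<t_q<x_q$. Up to positive factors, these determinants are $\det[(k_{l_e}+t_c)^{-2}]$ and $\det[(k_{j_e}+t_c)^{-1}]$.

For $p=1,2$ we have $(k+t)^{-p}=\int_0^\infty z^{p-1}e^{-kz}e^{-tz}\,\dd z$. A determinant $\det[e^{-k_ez_c}]$ with strictly ordered arguments never vanishes, so its sign depends only on $q$ and the orderings. By the composition formula again, our two determinants are nonzero and have the same sign. Hence the minor is positive.

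$(b)$ The stationary process $(\varphi_t)_{t\in\R}$ takes values between the smallest and the largest carrying capacity. Its paths are continuous and not constant, so its law has infinite support. For continuous functions $f,\tilde f$ on $(0,\infty)$, put
\[
\mathcal E(f,\tilde f)=\E\Big[\tilde f(\varphi_0)\int_0^\infty f(\varphi_t)H_t\,\dd t\Big].
\]
By stationarity, $\mathcal E(f,f)=\E[f(\varphi_0)R_0]$, where $R_t$ is the bounded stationary solution of $\dot R_t=f(\varphi_t)-b(\La_t)\varphi_tR_t$. Since $\E[R_0\dot R_0]=0$,
\[
\mathcal E(f,f)=\E\big[b(\La_0)\varphi_0R_0^2\big].
\]
This is positive unless $f(\varphi_0)=0$ a.s. So the matrices $[\mathcal E(x^{-e-1},x^{-e'-1})]_{0\le e,e'<q}$ have positive definite symmetric parts, and therefore positive determinants.

Now $A_{lj}=k_l\,\mathcal A(k_l,k_j)$, where for small $k,k'$
\[
\mathcal A(k,k')=\mathcal E\Big(\frac x{(k+x)^2},\frac1{k'+x}\Big)=\sum_{e,e'\ge0}(e+1)(-k)^e(-k')^{e'}\,\mathcal E(x^{-e-1},x^{-e'-1}).
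\]
Divide a $q\times q$ minor of $[\mathcal A(k_l,k_j)]$ by the Vandermonde determinants of its row points and of its column points, whose product is positive. The result is a determinant of divided differences of $\mathcal A$. As all the points tend to zero, it converges to the leading $q\times q$ minor of the matrix of Taylor coefficients, which is positive. Hence all minors are positive when $k_1$ is small enough.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{second}.}
Put $\bar y=(t,t^2,\dots,t^n)$ and $w^*=A\bar y$, where $t>0$ is small. We first show the following. Let $y\ge0$ and $\lambda=w^*-Ay$. Suppose that $y_l=0$, that $\lambda_i=0$ for $i<l$, and that $\lambda_j=0$ whenever $y_j>0$. Then
\begin{equation}\label{lex}
\lambda_l>0 .
\end{equation}

Let $\tilde A=(\tilde A_{ic})_{i,c\ge l}$ be the Schur complement in $A$ of the leading block of size $l-1$. By Sylvester's identity, its minors are ratios of minors of $A$, so they are positive by Lemma \ref{TP}. Since $\lambda_i=0$ for $i<l$,
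\[
\lambda_i=\sum_{c\ge l}\tilde A_{ic}(\bar y_c-y_c),\qquad i\ge l .
\]
If $y_c=0$ for all $c>l$, then \eqref{lex} is clear. Otherwise $\lambda_j=0$ for some $j>l$. Put $\gamma=\max_{c>l}\tilde A_{lc}/\tilde A_{jc}$. The positivity of the $2\times2$ minors gives $\tilde A_{ll}>\gamma\tilde A_{jl}$. Using $y\ge0$ and $\tilde A_{lc}\le\gamma\tilde A_{jc}$ for $c>l$, we get
\[
\lambda_l=\lambda_l-\gamma\lambda_j\ge(\tilde A_{ll}-\gamma\tilde A_{jl})\,t^l-\gamma\sum_{c>l}\tilde A_{jc}\,t^c .
\]
We fix $t$ so small that this is positive for all $l<j$. This proves \eqref{lex}.

By Proposition \ref{criterion}, it suffices to show that, for small $\veps_0$, the first absent predator has positive mean growth rate under every nontrivial ergodic measure. Suppose not. Then there is a sequence of systems with $\veps\to0$, $w\to w^*$, $m_j\to0$ and $\beta_j^2/m_j\to0$, together with measures $\nu$ whose first absent predator $l$ satisfies $\nu(f_l)\le0$. We may assume that the set of predators present is fixed. By Lemma \ref{response},
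\[
\frac{\nu(f_i)}{\veps m_i}=w_i-\sum_j\big(A_{ij}+o(1)\big)\frac{\nu(y_j)}\veps,\qquad i=1,\dots,n .
\]
The left-hand side vanishes for each predator that is present, and the entries of $A$ are positive. Hence the vector $(\nu(y_j)/\veps)_j$ is bounded. Any of its limit points $y$ satisfies the hypotheses of \eqref{lex}, and yet gives $\lambda_l\le0$. This contradiction completes the proof.\hfill$\square$

\begin{rem}
For $n\ge2$, the exceptional set in Theorem \ref{main}$(iii)$ cannot be removed. When $k_n$ and the ratios $k_n/k_i$, $i<n$, are small, \eqref{det} has an equilibrium with prey density $k_ng^{-1}(\delta_n)$ at which only predator $n$ is present. All other predators have negative growth rates there, so its stable manifold meets the open orthant. Part $(ii)$ shows that a random growth rate of the prey removes this obstruction. The noise may be arbitrarily weak, although $\kappa$ depends on it.
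\end{rem}

\end{document}
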